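\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{pr}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{tm}[equation]{Theorem}

\newcommand{\proj}{{\mathbf P}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PGL}{{\mathbf{PGL}}}
\newcommand{\M}{\overline{M}}
\newcommand{\vir}{{\rm vir}}

\begin{document}

\title[Hyperelliptic Plane Curves by Deformation]
{Hyperelliptic Plane Curves and a Deformation of the Hilbert Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Genus 0 Gromov-Witten invariants are often easy to compute, but when
the target is not homogeneous it can be hard to say what they count.
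A well known example is the Hilbert scheme $H$ of two points in
$\proj^2$.  A hyperelliptic plane curve is a pencil of pairs of
points, and so gives a rational curve in $H$.  Let $E(d,g)$ count the
hyperelliptic curves of degree $d$ and genus $g$ through $3d+1$
general points, and let $I(d,g)$ be the invariant of $H$ defined by
the same conditions.  Graber \cite{G} proved that
$$ I(d,g)=\sum_{h\geq g}\binom{2h+2}{h-g}E(d,h), $$
along with a variant in which some pairs of the points must be
conjugate under the involution.  This paper gives a simpler proof of
both formulas.

The proof in \cite{G} examines the stable maps to $H$ which satisfy
the incidence conditions.  These are combs, whose teeth cover curves
contracted by the Hilbert-Chow morphism, and they can move in
families of excess dimension.  Graber shows that the moduli space is
smooth along these families, and identifies the obstruction bundle
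with the help of a vanishing theorem on hyperelliptic curves.  He
then evaluates its Euler class by transferring the problem to an
auxiliary surface and deforming that surface.  Pontoni \cite{P}
adapted the method to $\proj^1\times\proj^1$.  Wise \cite{W} obtained
a parallel formula for the orbifold symmetric square of the plane,
where the combs contribute through a Hodge integral.

We will not need to study combs, multiple covers or obstruction
bundles.  Instead we project $H$ to the symmetric square $Y$, which
is a cubic in $\proj^5$, and deform the two together.  Near a general
singular point of $Y$ the deformation is
$$ xy=w^2-t^2. $$
A general hyperelliptic plane curve of genus $h$ gives a rational
curve which passes $2h+2$ times through the singular locus of $Y$,
each time at a simple zero of $x$.  When this curve is deformed, $w$
has to equal $t$ or $-t$ at each of these zeros.  We show that each
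choice of signs gives one smooth sheet of the space of maps, and that
the class of the deformed curve records the number of plus signs.
The binomial coefficient counts the sheets in a given class.

Section \ref{gw} states the general results which we quote.  In
Section \ref{hilb} we write down the deformation and bound the
dimension of the space of stable maps to $Y$.  The main step, an
application of the inverse function theorem, is in Section
\ref{virt}.  It determines the whole push-forward of the virtual
class to the space of maps to $Y$.  In Section \ref{enum} we impose
incidence conditions and obtain Graber's formulas.  His recursive
computation of the numbers $I(d,g)$ is a separate matter, which we do
not revisit.

No result of \cite{G} is assumed, but the passage from hyperelliptic
to rational curves and the use of the two orbits of $\PGL(3)$ to
control dimensions are taken from that paper.  Related estimates for
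the symmetric square appear in \cite{W}.  Deforming the target itself
is the strategy of Abramovich and Bertram \cite{AB}, extended by
Vakil \cite{Va}, for the analogous formula on the surface
${\mathbb F}_2$; Graber points out this analogy.  Deformations of the
Hilbert schemes of the plane were constructed by Nevins and Stafford
\cite{NS}, and the description for two points by determinantal cubics
is given by Hitchin \cite[Section 4.3]{H}.  The device of evaluating
the equation at the moving zero of $x$ comes from an example in
Drinfeld's note on formal arcs \cite{D}.

\section{Gromov-Witten Invariants}
\label{gw}

\subsection{Virtual Classes}

We work over $\C$.  Spaces of stable maps are Deligne-Mumford stacks,
and Chow groups have rational coefficients; see \cite{FP}, \cite{F},
\cite{Vi}.  For any projective variety $X$ we write
$$\rho=(\rho_1,\ldots,\rho_n):\M_{0,n}(X,\beta)\to X^n$$
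for evaluation at the marked points.  If $X$ is smooth, this stack
has a virtual class of the expected dimension
$-K_X\cdot\beta+\dim X-3+n$.  The invariant
$I_\beta(\gamma_1\cdots\gamma_n)$ is the integral of
$\prod\rho_i^*\gamma_i$ over that class.  An exponent in this
notation indicates a repeated insertion.

We use only two properties of the virtual class, both of which come
with its construction (\cite{B}, \cite[Sections 5 and 7]{BF},
\cite{LT}).

\begin{tm}
\label{axioms}
(i) On an open substack which is smooth of the expected dimension,
the virtual class is the fundamental class.

(ii) Let $X_t$ be the fibers of a smooth projective family over
$\A^1$, and let $\MM\to\A^1$ be the proper family of stacks
$\M_{0,n}(X_t,\beta)$.  There is a class $\xi\in A_*(\MM)$ whose Gysin
restriction to each fiber is the virtual class of that fiber.
\end{tm}

\subsection{General Translates}

We also need Kleiman's transversality theorem \cite{Kl}.  It applies
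to Deligne-Mumford stacks through an \'etale atlas.

\begin{tm}
\label{kleiman}
Let a connected algebraic group act transitively on a variety $O$,
let $\Gamma\subset O$ be a smooth subvariety of codimension $c$, and
let $W\to O$ be a morphism of finite type.  The preimage in $W$ of a
general translate of $\Gamma$ has dimension at most $\dim W-c$, and
is empty if $\dim W<c$.  It is smooth if $W$ is smooth.
\end{tm}

\section{The Hilbert Scheme and the Symmetric Square}
\label{hilb}

\subsection{Equations}

Let $\proj^5$ be the projective space of symmetric $3\times3$
matrices $S=(s_{ij})$.  The map $(p,q)\mapsto pq^T+qp^T$ identifies
the symmetric square of $\proj^2$ with the cubic $Y=\{\det S=0\}$.
We denote the image of $(p,q)$ by $p+q$.  The diagonal becomes the
Veronese surface $D$ of matrices of rank one.

A subscheme of length two is the same thing as a line
$u=(u_1,u_2,u_3)$ together with a divisor $p+q$ on it.  Both $p$ and
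$q$ lie on $u$ exactly when $Su=0$, so
$$ H=\{(u,S)\in\proj^{2*}\times\proj^5 : Su=0\}. $$
The projection $\sigma:H\to Y$ is the Hilbert-Chow morphism, and
$\Delta=\sigma^{-1}(D)$ is the smooth divisor of nonreduced
subschemes.  The orbits of $\PGL(3)$ are $\Delta$ and its complement
in $H$, and $D$ and its complement in $Y$.

Let $T_1$ and $T_2$ be the hyperplane classes of $\proj^{2*}$ and
$\proj^5$.  The divisor $s_{11}=0$, which represents $T_2$, consists
of the subschemes meeting a fixed line.  A curve has class $(a,d)$ if
$T_1$ and $T_2$ have degrees $a$ and $d$ on it.  This agrees with the
notation of \cite{G}.

\subsection{The Deformation}

For $t\in\A^1$, set
$$ S_t=\begin{pmatrix}
s_{11}&s_{12}&s_{13}\\
s_{12}&s_{22}&s_{23}+ts_{11}\\
s_{13}&s_{23}-ts_{11}&s_{33}
\end{pmatrix}, $$
and define
$$ H_t=\{S_tu=0\}\subset\proj^{2*}\times\proj^5,\qquad
   Y_t=\{\det S_t=0\}\subset\proj^5. $$
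The three equations $S_tu=0$ are linear in $S$, and the coefficients
of $s_{1j},s_{2j},s_{3j}$ in them have determinant $u_j^3$.  They are
therefore independent for all $u$ and $t$.  So the $H_t$ form a
smooth projective family of $\proj^2$-bundles over $\proj^{2*}$, with
$H_0=H$.  Adjunction gives $-K_{H_t}=3T_2$, and the expected
dimension of $\M_{0,n}(H_t,(a,d))$ is
$$ e=3d+1+n. $$
By Cramer's rule, the projection $\sigma:H_t\to Y_t$ is an
isomorphism over the open set $Y_t^\circ$ where $S_t$ has rank two.

On the affine chart $s_{11}=1$ of $\proj^5$ we use the coordinates
$s_{12}$, $s_{13}$ and
$$ x=s_{22}-s_{12}^2,\qquad y=s_{33}-s_{13}^2,\qquad
   w=s_{23}-s_{12}s_{13}. $$
The first equation of $H_t$ reads $u_1=-s_{12}u_2-s_{13}u_3$.  Hence
$(u_2,u_3)\neq0$, and the other two equations become
\begin{equation}
\label{Ht}
xu_2+(w+t)u_3=0,\qquad (w-t)u_2+yu_3=0.
\end{equation}
The equation of $Y_t$ is
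\begin{equation}
\label{Yt}
xy=w^2-t^2.
\end{equation}

When $t=0$ and $u_3=1$, equations \eqref{Ht} say that $w=-xu_2$ and
$y=xu_2^2$.  Thus $s_{12},s_{13},x,u_2$ are coordinates on the open
set $s_{11}u_3\neq0$ of $H$, and there $\Delta$ is given by $x=0$.
On $H$ the adjugate of $S$ has the form $\delta\,uu^T$, where
$\delta$ is a section of $\oh(2T_2-2T_1)$ vanishing precisely on
$\Delta$.  In our coordinates $\delta=x$, so
$$ \Delta\equiv 2T_2-2T_1. $$

\subsection{Hyperelliptic Curves}

Let $f:\proj^1\to Y$ have degree $d\geq1$ and image not contained in
$D$.  It has a unique lift $\tilde f:\proj^1\to H$, whose class we
write as $(d-h-1,d)$.  We call $h$ the {\em type} of $f$.  The
effective divisor $\tilde f^*\Delta$ has degree $2h+2$, so
$-1\leq h\leq d-1$.  We say that $f$ is {\em transverse} if this
divisor consists of distinct points $b_1,\ldots,b_{2h+2}$.

A transverse map is in {\em standard position} if $u_3$ does not
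vanish identically along $\tilde f$, and $s_{11}u_3\neq0$ at every
$\tilde f(b_i)$.  In that case $x\circ f$ has a simple zero at each
$b_i$.  A general element of $\PGL(3)$ moves any given transverse map
into standard position.

By a {\em hyperelliptic plane curve} of degree $d$ we mean a smooth
connected projective curve $C$, an involution $\iota$ with
$C/\iota\cong\proj^1$, and a map $\phi:C\to\proj^2$ with
$\deg\phi^*\oh(1)=d$ and $\phi\iota\neq\phi$.  These data are taken
up to isomorphism.  As in \cite{G}, the involution is part of the
data, which matters only in genus 0 and 1.  The formula
$c\mapsto\phi(c)+\phi(\iota c)$ defines a map $f:C/\iota\to Y$ with
image not contained in $D$.  Its degree is $d$, because $\oh_Y(1)$
pulls back to $\oh(1,1)$ on $\proj^2\times\proj^2$.

\begin{lm}
\label{corr}
A hyperelliptic plane curve is determined by its associated map $f$.
A transverse map of type $h$ arises in this way if and only if
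$h\geq0$, and the curve then has genus $h$.
\end{lm}

\begin{proof}
The double cover $\proj^2\times\proj^2\to Y$ is \'etale away from
$D$.  Pull it back by $f$ and normalize.  The result is a smooth,
possibly disconnected, double cover $C$ of $\proj^1$, and the first
projection maps it to $\proj^2$.  This inverts the construction
above, so $f$ comes from a hyperelliptic plane curve exactly when $C$
is connected.

Suppose that $f$ is transverse and in standard position.  For
$p=(1,p_2,p_3)$ and $q=(1,q_2,q_3)$, the value of $x$ at $p+q$ is
$-(p_2-q_2)^2/4$.  Thus $x\circ f$ is a square on $C$.  Since it has
a simple zero at each $b_i$, the cover is branched at these $2h+2$
points, and it is branched nowhere else.  It is disconnected if
$h=-1$, and connected of genus $h$ otherwise.
\end{proof}

\subsection{A Dimension Count}

We next show that transverse maps account for all the largest
components of the space of stable maps to $Y$.

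\begin{lm}
\label{free}
The scheme $U$ of morphisms $\proj^1\to H$ of class $(a,d)$ with
image not contained in $\Delta$ is smooth of pure dimension $3d+4$,
or empty.  Those which are transverse to $\Delta$ form a dense open
subset.
\end{lm}

\begin{proof}
The vector fields coming from $\PGL(3)$ span $TH$ away from $\Delta$.
So for $\tilde f\in U$ the bundle $\tilde f^*TH$ is generically
spanned by its sections, and must be a sum of line bundles of
nonnegative degree.  It is then globally generated, with $h^1=0$ and
$h^0=3d+4$.  This gives the first assertion \cite[II.1.7]{Ko}, and
shows that the evaluation $\proj^1\times U\to H$ is a submersion.
The preimage of $\Delta$ is therefore smooth.  It is finite over $U$,
and by generic smoothness the open set over which its fibers are
reduced is dense.
\end{proof}

Write $N_n(d)=\M_{0,n}(Y,d)$.  We call a point of this stack
transverse if its domain is irreducible and its map is transverse.
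Let $V_h\subset N_n(d)$ be the closure, with reduced structure, of
the set of transverse points of type $h$.  By Lemma \ref{free}, every
component of $V_h$ has dimension $e=3d+1+n$.  Different $V_h$ have no
component in common, since they are closures of disjoint
constructible sets.

\begin{lm}
\label{count}
The points of $N_n(d)$ which are not transverse form a set of
dimension less than $e$.
\end{lm}

\begin{proof}
The fibers of $N_n(d)\to N_0(d)$ have dimension $n$.  Over a map with
irreducible domain, the points with reducible domain form a subset of
smaller dimension in the fiber.  So we may take $n=0$, and we argue
by induction on $d$.

Maps from $\proj^1$ into $D\cong\proj^2$ depend on at most $3d/2-1$
parameters.  The other maps with irreducible domain are covered by
Lemma \ref{free}.

A stable map with reducible domain is glued from points of $N_1(d_1)$
and $N_1(d_2)$ with the same image under $\rho$, where $d_1+d_2=d$
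and $d_i>0$.  By induction $\dim N_1(d_i)\leq 3d_i+2$.  The subset
$\rho^{-1}(D)$ has dimension at most $3d_i+1$, because a transverse
map sends only finitely many points to $D$, while the other maps
depend on at most $3d_i$ parameters.  Since $\rho$ is equivariant,
its fibers over any one orbit all have the same dimension.  The pairs
glued in $Y\setminus D$ and in $D$ therefore form sets of dimension
at most
$$ (3d_1+2)+(3d_2+2)-4\qquad\mbox{and}\qquad(3d_1+1)+(3d_2+1)-2 $$
respectively.  Both numbers equal $3d$.
\end{proof}

\section{Virtual Multiplicities}
\label{virt}

\subsection{Local Structure}

Let $R$ be the variety of morphisms $\proj^1\to\proj^5$ of degree
$d$, an open subset of $\proj^{6d+5}$.  Let $\RR\subset R\times\A^1$
be the subscheme of pairs $(f,t)$ such that $f$ factors through
$Y_t$.  It is defined by the $3d+1$ coefficients of the binary form
$(\det S_t)\circ f$.  We describe it near a transverse map, in the
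classical topology.

\begin{pr}
\label{sheets}
Let $f_0$ be a transverse map of type $h$ in standard position, and
set $m=2h+2$.  A neighborhood of $(f_0,0)$ in $\RR$ is the union of
connected manifolds $\RR_J$, one for each subset
$J\subset\{1,\ldots,m\}$, with the following properties.

(i) Each $\RR_J$ is smooth over $\A^1$ of relative dimension $3d+4$.
They all have the same fiber over $t=0$.  Over $t\neq0$ they are
disjoint, and $\RR$ is reduced there.

(ii) If $(f,t)\in\RR_J$ and $t\neq0$, then $f$ has image in
$Y_t^\circ$, and its lift to $H_t$ has class $(d-h-1+|J|,d)$.
\end{pr}

\begin{proof}
We begin by choosing better equations for $\RR$.  Take disjoint small
closed discs $B_i$ around the points $b_i$, on which $s_{11}u_3\neq0$
along $\tilde f_0$.  For $f$ near $f_0$, the function $x\circ f$ has
a single zero $b_i(f)$ in $B_i$, which is simple and depends
holomorphically on $f$.  Let $w_i(f)$ be the value of $w\circ f$ at
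this point.  Fix $3d+1-m$ further points outside the discs, noting
that $m\leq2d$.  Let $G_j(f,t)$ be the values of $(\det S_t)\circ f$
at these points, in any local trivialization.

By Lagrange interpolation, the values of a binary form of degree $3d$
at $3d+1$ distinct points generate the same ideal as its
coefficients.  In view of \eqref{Yt}, the scheme $\RR$ is therefore
defined near $(f_0,0)$ by
\begin{equation}
\label{local}
w_i^2=t^2\quad(1\leq i\leq m),\qquad
G_j=0\quad(1\leq j\leq 3d+1-m).
\end{equation}

We claim that the $3d+1$ functions $w_i$ and $G_j(\,\cdot\,,0)$ on
$R$ have independent differentials at $f_0$.  Let $f$ be a first
order deformation of $f_0$ on which they all vanish.  By
\eqref{local}, $f$ maps to $Y$, and so it has a unique lift to $H$
away from the $b_i$.  If $z$ is a coordinate on $B_i$, then
$x\circ f$ is a unit times $z-b_i(f)$.  Since $w_i(f)=0$, we can
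write $w=-\lambda x$ along $f$, with $\lambda$ holomorphic on $B_i$.
As $x\circ f$ is not a zero divisor, the equation $xy=w^2$ gives
$y=\lambda^2x$.  Now $(u_2,u_3)=(\lambda,1)$ solves \eqref{Ht} with
$t=0$, and this extends the lift across $b_i$.  The common kernel of
the differentials thus lies in the image of the tangent space to $U$
at $\tilde f_0$.  By Lemma \ref{free}, its dimension is at most
$$ 3d+4=\dim R-(3d+1), $$
which proves the claim.

By the inverse function theorem, $t$, the $w_i$ and the $G_j$ are
part of a coordinate system on $R\times\A^1$ at $(f_0,0)$.  In a
small polydisc for these coordinates, define $\RR_J$ by the vanishing
of all the $G_j$ together with
$$ w_i=t\quad(i\in J),\qquad w_i=-t\quad(i\notin J). $$
Part (i) is now clear from \eqref{local}.

For (ii), let $K$ be the complement of the interiors of the $B_i$.
The matrix $S$ has rank two along $f_0$ on the compact set $K$.  So
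if our neighborhood is small, $S_t$ has rank two along $f$ on $K$.
It also has rank two on each $B_i$, because the coefficients $w+t$
and $w-t$ in \eqref{Ht} cannot both vanish.  Hence $f$ maps to
$Y_t^\circ$ and lifts to $H_t$.

We find the degree of $T_1$ on the lift by counting the zeros of
$u_3$.  On $K$ the lift is uniformly close to $\tilde f_0$, along
which $u_3$ has $d-h-1$ zeros, all in the interior of $K$.  By
Rouch\'e's theorem, $K$ still contains $d-h-1$ zeros.  On $B_i$,
equations \eqref{Ht} show that $u_3=0$ if and only if $x=w-t=0$.
This can happen only at $b_i(f)$, and it happens there exactly when
$i\in J$.  In that case $w+t=2t\neq0$ at $b_i(f)$, so the zero of
$u_3/u_2=-x/(w+t)$ is simple.  The total is $d-h-1+|J|$.
\end{proof}

\subsection{Specialization}

Composing with $\sigma$ and stabilizing gives a proper morphism of
spaces of stable maps, which we also call $\sigma$.  To push the
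virtual class forward, we now only have to count sheets.

\begin{tm}
\label{cycle}
For $d\geq1$, $n\geq0$ and any integer $g$, we have
$$ \sigma_*[\M_{0,n}(H,(d-g-1,d))]^{\vir}
   =\sum_{h\geq\max(g,-1)}\binom{2h+2}{h-g}[V_h] $$
in $A_e(N_n(d))$.
\end{tm}

\begin{proof}
Let $\MM$ and $\NN$ be the families over $\A^1$ with fibers
$$ \MM_t=\M_{0,n}(H_t,(d-g-1,d)),\qquad \NN_t=\M_{0,n}(Y_t,d). $$
Take $\xi\in A_{e+1}(\MM)$ as in Theorem \ref{axioms}(ii), and
represent $\sigma_*\xi$ by a cycle $Z$ on $\NN$.  We may discard the
components of $Z$ lying in fibers, since their Gysin restrictions
vanish.  Gysin restriction commutes with proper push-forward, so for
every $t$ the cycle $Z_t$ cut out on $Z$ by the fiber represents
$\sigma_*[\MM_t]^{\vir}$.  Note that rational equivalence on $\NN_t$
cannot change the coefficient of an $e$-dimensional irreducible
component of $\NN_t$.

By Lemma \ref{count}, $Z_0$ is a combination of components of the
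$V_h$.  Fix one such component.  It is invariant under the connected
group $\PGL(3)$, so its general point is a transverse map $f_0$ of
type $h$ in standard position, with $n$ marked points.  If $P$ is the
space of $n$ distinct points on $\proj^1$, then $\RR\times P\to\NN$
is smooth of relative dimension 3.  We may compute multiplicities
after pulling back by this map.  Near our point, the pullback of $Z$
has the same dimension as the sheets $\RR_J\times P$, and so has the
form
$$ \sum_J c_J\,[\RR_J\times P]. $$

Consider a point of the sheet indexed by $J$ with $t\neq0$.  By
Proposition \ref{sheets}(i), $\NN_t$ is smooth of dimension $e$
there, and the coefficient of $Z_t$ is $c_J$.  Over the open substack
of maps to $Y_t^\circ$, the morphism $\MM_t\to\NN_t$ is just the
inclusion of the open and closed substack where the lift has class
$(d-g-1,d)$.  Proposition \ref{sheets}(ii) and Theorem
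\ref{axioms}(i) now show that $c_J=1$ if $|J|=h-g$, and $c_J=0$
otherwise.

At $t=0$ all the sheets have the same reduced fiber.  The coefficient
of our component in $Z_0$ is therefore
$\sum_J c_J=\binom{2h+2}{h-g}$.
\end{proof}

\section{Enumerative Consequences}
\label{enum}

\subsection{General Position}

Fix $d\geq1$ and $k,l\geq0$ with $k+3l=3d+1$, and set $n=k+l$.
Choose general points $p_1,\ldots,p_k$ and $q_1,q_1',\ldots,q_l,q_l'$
in the plane.  For $h\geq0$, let $E^l(d,h)$ be the number of
hyperelliptic plane curves of degree $d$ and genus $h$ which pass
through every $p_i$, and which for every $j$ send some pair of
conjugate points to $q_j$ and $q_j'$.  Thus $E^0(d,h)=E(d,h)$.

Let $\Pi(p)\subset Y$ be the plane of pairs containing $p$.  Our
conditions are expressed by the subvariety
$$ \Pi=\prod_{i=1}^k\Pi(p_i)\times\prod_{j=1}^l\{q_j+q_j'\}
   \subset Y^n. $$
The next lemma shows that the curves we count are birational onto
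their images, and that each counts once.

\begin{lm}
\label{general}
The set $\rho^{-1}(\Pi)\subset N_n(d)$ consists of finitely many
transverse maps, none of which sends a marked point to $D$.  For
$h\geq0$, the intersection $V_h\cap\rho^{-1}(\Pi)$ consists of
$E^l(d,h)$ reduced points without automorphisms, all in the smooth
locus of $V_h$.  The corresponding maps $\phi$ are birational onto
their images.
\end{lm}

\begin{proof}
Let $W\subset N_n(d)$ be the closure of the union of the following
sets:
\begin{enumerate}
\item[(a)] the points which are not transverse;
\item[(b)] the singular points of the reduced stack, which include
all points lying on two different $V_h$;
\item[(c)] the transverse maps which send a marked point to $D$;
\item[(d)] the transverse maps of type $h\geq0$ for which $\phi$ is
birational onto its image, and some marked point goes to a pair
containing a singular point of $\phi(C)$.
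\end{enumerate}
In (c) and (d), a marked point is confined to a finite subset of
$\proj^1$.  So Lemma \ref{count} gives $\dim W<e$.

Each orbit of $\PGL(3)^n$ on $Y^n$ either misses $\Pi$ or meets it in
a smooth subvariety of codimension $2k+4l=e$.  Choosing the points
generally amounts to taking a general translate of $\Pi$.  Theorem
\ref{kleiman}, applied to each orbit, shows that $\rho^{-1}(\Pi)$
misses $W$.  Applied to $V_h\setminus W$, it shows that
$V_h\cap\rho^{-1}(\Pi)$ is finite and reduced.

Now let $(C,\iota,\phi)$ have genus $h$ and satisfy our conditions.
Suppose that $\phi$ is not birational onto its image, so that the
image has degree $d'\leq d/2$.  Let $C'$ be its normalization.  If
$z$ is a function of degree two on $C$ and $c$ is a general constant,
the norm of $z-c$ is a nonconstant function of degree at most two on
$C'$.  So $C'$, with a suitable involution, is a hyperelliptic plane
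curve of degree $d'$.  By Lemmas \ref{corr} and \ref{free}, such
curves depend on at most $3d'+1$ parameters.  None of them can pass
through our general points, since
$$ k+2l\geq\tfrac23(3d+1)>3d'+1. $$
Thus $\phi$ is birational onto its image.  In particular, the
associated map $f$ is generically injective and has no automorphisms.

Mark points of $\proj^1$ at which $f$ meets the factors of $\Pi$,
adding contracted components if some of them coincide.  This gives a
point of $\rho^{-1}(\Pi)$.  It avoids (a), so it is transverse, and
its type is $h$ by Lemma \ref{corr}.  It avoids (d), so each of the
given points has just one preimage in $C$, and there was only one way
to choose the markings.  Conversely, a point of
$V_h\cap\rho^{-1}(\Pi)$ avoids (a) and (b), so it is transverse of
type $h$.  By Lemma \ref{corr} it comes from exactly one of the
curves counted by $E^l(d,h)$.
\end{proof}

\subsection{Graber's Formula}

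Let $T_4$ be the class of the surface $\sigma^{-1}\Pi(p)$ of
subschemes containing a point $p$, and let $T_8$ be the class of a
point of $H$.  We can now prove Theorems 3.6 and 3.7 of \cite{G}.
The formula in the introduction is the case $l=0$.

\begin{tm}
\label{formula}
For $d\geq1$, $g\geq0$ and $0\leq l\leq d$,
$$ I_{(d-g-1,d)}(T_8^l\cdot T_4^{3(d-l)+1})
   =\sum_{h\geq g}\binom{2h+2}{h-g}E^l(d,h). $$
\end{tm}

\begin{proof}
Let $\Gamma\subset H^n$ be the preimage of $\Pi$.  The invariant is
the degree of the refined intersection of the virtual class with
$\Gamma$.  This is a zero-cycle class on
$\rho^{-1}(\Gamma)=\sigma^{-1}\rho^{-1}(\Pi)$, and it can be computed
in any open neighborhood of that locus.

Let $N^\circ\subset N_n(d)$ be the open substack where no marked
point maps to $D$.  By Lemma \ref{general}, $\sigma^{-1}(N^\circ)$ is
such a neighborhood.  On it, the evaluation map takes values in
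$(H\setminus\Delta)^n=(Y\setminus D)^n$, where $\Gamma$ and $\Pi$
coincide, and it factors through $\sigma$.  By the projection
formula, we may push the virtual class forward to $N^\circ$ before
intersecting with $\Pi$.  Theorem \ref{cycle} gives this
push-forward, and by Lemma \ref{general} the intersection of $[V_h]$
with $\Pi$ has degree $E^l(d,h)$.
\end{proof}

Only terms with $h\leq d-1$ occur, and the term $h=g$ has coefficient
one.  The invariants therefore determine all the numbers $E^l(d,g)$.

\subsection{Lines}

We end with a check on Theorem \ref{cycle} in degree one.  The lines
in $Y$ through a general point $q+q'$ sweep out three planes:
$\Pi(q)$, $\Pi(q')$, and the plane of divisors on the line joining
$q$ to $q'$.  A general linear space of codimension two in $\proj^5$
picks out one line in each, and these have types $-1$, $-1$ and $0$.
So for $a=0,1,2$ the invariant $I_{(a,1)}(T_8\cdot(T_2\cup T_2))$
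equals
$$ \binom20=1,\qquad \binom21+2\binom00=4,\qquad \binom22=1. $$
In the basis of \cite{G} one has $T_2\cup T_2=T_3+T_4+T_5$, and these
values agree with the table in Section 4.1 of that paper.

\begin{thebibliography}{[FP]}

\bibitem[AB]{AB} D. Abramovich and A. Bertram, {\em The formula
$12=10+2\times1$ and its generalizations: counting rational curves on
${\mathbb F}_2$}, Contemp. Math. {\bf 276} (2001), 83--88.

\bibitem[B]{B} K. Behrend, {\em Gromov-Witten invariants in algebraic
geometry}, Invent. Math. {\bf 127} (1997), 601--617.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, {\em The intrinsic
normal cone}, Invent. Math. {\bf 128} (1997), 45--88.

\bibitem[D]{D} V. Drinfeld, {\em On the Grinberg-Kazhdan formal arc
theorem}, arXiv:math/0203263.

\bibitem[F]{F} W. Fulton, {\em Intersection Theory}, second edition,
Springer-Verlag (1998).

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, {\em Notes on stable
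maps and quantum cohomology}, in {\em Algebraic Geometry, Santa Cruz
1995}, Amer. Math. Soc. (1997), 45--96.

\bibitem[G]{G} T. Graber, {\em Enumerative geometry of hyperelliptic
plane curves}, J. Algebraic Geom. {\bf 10} (2001), 725--755.
Numbering refers to arXiv:math/9808084.

\bibitem[H]{H} N. Hitchin, {\em Deformations of holomorphic Poisson
manifolds}, arXiv:1105.4775.

\bibitem[Kl]{Kl} S. Kleiman, {\em The transversality of a general
translate}, Compositio Math. {\bf 28} (1974), 287--297.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational Curves on Algebraic
Varieties}, Springer-Verlag (1996).

\bibitem[LT]{LT} J. Li and G. Tian, {\em Virtual moduli cycles and
Gromov-Witten invariants of algebraic varieties}, J. Amer. Math. Soc.
{\bf 11} (1998), 119--174.

\bibitem[NS]{NS} T. A. Nevins and J. T. Stafford, {\em Sklyanin
algebras and Hilbert schemes of points}, arXiv:math/0310045.

\bibitem[P]{P} D. Pontoni, {\em Quantum cohomology of
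${\rm Hilb}^2(\proj^1\times\proj^1)$ and enumerative applications},
arXiv:math/0407508.

\bibitem[Va]{Va} R. Vakil, {\em Counting curves on rational
surfaces}, Manuscripta Math. {\bf 102} (2000), 53--84.

\bibitem[Vi]{Vi} A. Vistoli, {\em Intersection theory on algebraic
stacks and on their moduli spaces}, Invent. Math. {\bf 97} (1989),
613--670.

\bibitem[W]{W} J. Wise, {\em The genus zero Gromov-Witten invariants
of $[{\rm Sym}^2\,\proj^2]$}, arXiv:math/0702219.

\end{thebibliography}

\end{document}
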